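\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\rdim}{rdim}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sd}{\mathfrak{S}_d}
\newcommand{\SWN}{\widehat{SW}_{\N}^{\bullet}(A,\sigma)}
\newcommand{\GWN}{\widehat{GW}_{\N}^{\bullet}(A,\sigma)}
\newcommand{\Brh}{\mathbf{Br}_h(K,\iota)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Lambda-operations for hermitian forms via Gram determinants}
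\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Exterior powers turn a direct sum into a sum of tensor products, and
Grothendieck's pre-$\lambda$-rings (see \cite{Yau}) record this as the identity
\begin{equation}\label{eq_sum}
  \lambda^d(x+y)=\sum_{p+q=d}\lambda^p(x)\lambda^q(y).
\end{equation}
For bilinear forms over a field the operations go back to Bourbaki \cite{Bou}.
Two pure wedges are paired by their Gram determinant, and (\ref{eq_sum}) holds
because an orthogonal sum has block diagonal Gram matrices. The resulting
structure on Grothendieck-Witt rings is studied in \cite{McG}, and over schemes
in \cite{FH}.

Over an Azumaya algebra $A$, the $d$th power of a module is a module over
$A^{\otimes d}$, much as the operations of twisted $K$-theory multiply the twist
by $d$ \cite[\S 10]{AS}. Knus, Merkurjev, Rost and Tignol used the Goldman
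element to define $\lambda$-powers of algebras and involutions
\cite[\S 10]{BOI}. Garrel lifted their construction to hermitian forms, first in
\cite{GarThesis} and then, for involutions of either kind, in \cite{Gar}; an
application to Witt invariants is given in \cite{GarInv}. His main theorem
\cite[Theorem 3.29]{Gar} says that these alternating powers $\Alt^d$ make the
hermitian forms over all the $(A^{\otimes n},\sigma^{\otimes n})$ into a rigid
augmented graded pre-$\lambda$-semiring, functorially for Morita equivalences.
We give a short proof of this theorem (Theorem \ref{thm_main}), for the same
operations and under the same hypotheses.

The proof in \cite{Gar} rebuilds the exterior algebra over $A$. It compares a
left and a right action of the symmetric group, introduces a shuffle product,
and shows that this product is associative and anticommutative up to a twist.
This yields a decomposition of $\Alt^d(V_1\oplus V_2)$. One calculation then
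shows that the decomposition is isometric, and another gives Morita invariance.
It would be easier to split $A$ and quote the classical case, but forms which
become isometric over a splitting field need not be isometric.

Two observations get around this obstacle. First, the symmetric group acts on
$V^{\otimes d}$ through a tensor power of $\End_A(V)$, and Morita equivalence
does not change that algebra. So Morita invariance needs no calculation, and can
be proved before anything else. Second, $\Alt^d(h)$ is the quotient by its
radical of a degenerate form $D^d_h$ on $V^{\otimes d}$. For these degenerate
forms, (\ref{eq_sum}) becomes an \emph{equality} of two forms on one module, and
equalities can be checked after splitting. There $D^d_h$ is the Gram determinant,
and the equality is the formula for a block diagonal determinant. Neither the
shuffle product nor the right action is needed.

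The definitions and the statement are Garrel's. He also notes that the left
action is compatible with Morita equivalence, and reduces several statements
about the underlying modules to the split case \cite[\S\S 3.1--3.2]{Gar}. Our
contribution is to bring the forms and the sum formula within reach of that
reduction. Dividing a determinant form by its radical is itself familiar, for
instance from the construction of fermionic Fock space. We use no result of
\cite{Gar}. Apart from basic facts on algebras with involution, we rely on
hermitian Morita theory and on Witt cancellation, both stated below.

Section \ref{sec_lambda} explains the terms in the theorem, and Section
\ref{sec_morita} recalls Morita theory and defines the semiring. The proof is in
Section \ref{sec_alt}.

\section*{Preliminaries and conventions}

\subsubsection*{Base field and algebras}

Let $k$ be a field of characteristic different from $2$. The pair $(K,\iota)$ is
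either $(k,\Id)$ or a quadratic \'etale $k$-algebra with its non-trivial
automorphism; $K=k\times k$ is allowed. Put
$U(K,\iota)=\{\eps\in K^\times \mid \eps\iota(\eps)=1\}$. Algebras and modules
have finite dimension over $k$, modules are right modules, and unmarked tensor
products are over $K$.

Throughout, $(A,\sigma)$ is an Azumaya $K$-algebra with an involution extending
$\iota$, and $(A^{\otimes 0},\sigma^{\otimes 0})=(K,\iota)$. The reduced
dimension of a module is $\rdim V=\dim_K(V)/\deg(A)$. It is additive,
multiplicative for tensor products, and equal to the degree of $\End_A(V)$ when
$V\neq 0$. If $K=k\times k$ it is computed on each factor of $K$, and the two
values agree when $V$ carries a regular form.

\subsubsection*{Hermitian forms}

A sesquilinear form on $V$ is a biadditive map $h:V\times V\to A$ with
$h(xa,yb)=\sigma(a)h(x,y)b$. For $\eps\in U(K,\iota)$, it is $\eps$-hermitian if
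$\sigma(h(x,y))=\eps h(y,x)$. Its radical is then $\{y\mid h(V,y)=0\}$, and $h$
is \emph{regular} if the radical is zero. As $A$ is semisimple, this means that
$h$ induces a bijection $V\to\Hom_A(V,A)$. Orthogonal sums and tensor products
of regular forms are regular. We write $\langle 1\rangle$ for the form
$\sigma(x)y$ on $A$.

An \emph{$\eps$-hermitian module} is a pair $(V,h)$ with $h$ regular and
$\eps$-hermitian. Their isometry classes form a monoid $SW^\eps(A,\sigma)$ under
$\perp$. Witt's cancellation theorem states that for such modules
$h_1\perp h\simeq h_2\perp h$ implies $h_1\simeq h_2$ (see \cite{QSS}, or
\cite{Fir} for any semiperfect ring).

\section{Graded pre-$\lambda$-semirings}\label{sec_lambda}

We follow the terminology of \cite[\S 1]{Gar}. Let $M$ be a commutative monoid
and $R=\bigoplus_{g\in M}R_g$ a commutative $M$-graded semiring.

\begin{defi}
  A \emph{graded pre-$\lambda$-structure} on $R$ is a family of maps
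  $\lambda^d:R_g\to R_{dg}$, for $d\in\N$ and $g\in M$, such that
  $\lambda^0(x)=1$, $\lambda^1(x)=x$, $\lambda^d(0)=0$ for $d>0$, and
  (\ref{eq_sum}) holds for $x,y\in R_g$.

  An \emph{augmentation} is a graded semiring morphism $R\to\Z[M]$, written
  $x\mapsto\delta(x)[g]$ on $R_g$, such that
  $\delta(\lambda^d(x))=\binom{\delta(x)}{d}$ for homogeneous $x$.
\end{defi}

The series $\lambda_t(x)=\sum_d\lambda^d(x)t^d$ extends uniquely to a monoid
morphism from $(R,+)$ to $1+tR[[t]]$, by
$\lambda_t(\sum_g x_g)=\prod_g\lambda_t(x_g)$. So a semiring morphism commutes
with the $\lambda^d$ as soon as it does so on homogeneous elements. The
\emph{dimension} of $x$ is the degree of $\lambda_t(x)$. An element $x\in R_g$
is \emph{graded-invertible} if multiplication by $x$ is a bijection
$R_{g'}\to R_{g'+g}$ for every $g'\in M$.

\begin{defi}
  An augmented graded pre-$\lambda$-semiring is \emph{rigid} if its addition is
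  cancellative, $0$ is its only homogeneous element with $\delta(x)=0$, and its
  homogeneous elements of dimension $1$ are graded-invertible.
\end{defi}

An \emph{$M$-structured semiring} is an augmented graded pre-$\lambda$-semiring
$R$ with a \emph{positive structure}. This is a rigid substructure whose
graded-invertible elements remain so in $R$, and such that every homogeneous
$x\in R$ satisfies $x+a=b$ for some homogeneous positive $a,b$. A rigid semiring
is $M$-structured, with all its elements positive. A \emph{lax morphism}
$R\to S$ over a monoid morphism $\varphi:M\to M$ is a semiring morphism which
sends $R_g$ into $S_{\varphi(g)}$ and preserves the $\lambda^d$, $\delta$ and
positivity.

\section{Morita equivalences and the graded semiring}\label{sec_morita}

\begin{defi}
  An \emph{equivalence} from $(A,\sigma)$ to $(A',\sigma')$ is an
  $\eps_f$-hermitian module $(P,f)$ over $(A',\sigma')$, for some
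  $\eps_f\in U(K,\iota)$, with a $K$-algebra isomorphism $A\simeq\End_{A'}(P)$
  such that $f(az,z')=f(z,\sigma(a)z')$.
\end{defi}

For an $A$-module $V$ and any sesquilinear form $H$ on $V$, put
\[ f_*V=V\otimes_A P,\qquad (f_*H)(x\otimes z,y\otimes z')=f(z,H(x,y)z'). \]
Morita theory (\cite{FM}, \cite[Chapter I, \S 9]{Knu}) provides two facts.
\begin{enumerate}[label=(M\arabic*)]
  \item\label{M1} The functor $f_*$ is a $K$-linear equivalence of module
    categories. Hence it preserves images, is bijective on submodules,
    identifies $\End_A(V)$ with $\End_{A'}(f_*V)$, and preserves $\rdim$.
  \item\label{M2} It induces monoid isomorphisms
    $SW^\eps(A,\sigma)\to SW^{\eps\eps_f}(A',\sigma')$.
\end{enumerate}
Two more can be read on the formula for $f_*H$.
\begin{enumerate}[label=(M\arabic*),resume]
  \item\label{M3} The operation $f_*$ commutes with orthogonal sums, and with
    substituting a linear map into either argument of a form. Moreover $f_*H$
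    determines $H$, because $f$ is regular and $P$ is a faithful $A$-module.
  \item\label{M4} If $f$ and $f'$ are equivalences, so is $f\otimes f'$.
    Rearranging the factors gives an isomorphism
    $(f\otimes f')_*(V\otimes V')\simeq f_*V\otimes f'_*V'$, natural in $V$ and
    $V'$, which takes $(f\otimes f')_*(H\otimes H')$ to $f_*H\otimes f'_*H'$.
\end{enumerate}
Finally, algebras with involution can be split.
\begin{enumerate}[label=(M\arabic*),resume]
  \item\label{M5} If $k$ is algebraically closed, there is an equivalence from
    $(A,\sigma)$ to $(K,\iota)$.
\end{enumerate}
Indeed, if $K=k$ then $A$ is a matrix algebra and $\sigma$ is adjoint to a
symmetric or skew-symmetric form \cite[(2.1)]{BOI}. If $K=k\times k$ then $A$ is
$M_r(k)\times M_r(k)^{op}$ with the exchange involution \cite[(2.14)]{BOI}.
Transposing the second factor turns it into $M_r(K)$ with the conjugate
transpose, which is adjoint to the standard hermitian form on $K^r$.

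Isomorphism classes of equivalences are the morphisms of a category $\Brh$, with
composition $f\circ g=f_*g$ and identities $\langle 1\rangle$. Associativity of
the tensor product gives $(f\circ g)_*=f_*g_*$.

Let $\Gamma_\N=\N\times U(K,\iota)$. Orthogonal sum and tensor product make
\[ \SWN=\bigoplus_{(n,\eps)\in\Gamma_\N}
   SW^\eps(A^{\otimes n},\sigma^{\otimes n}) \]
a $\Gamma_\N$-graded semiring. It is commutative by \cite{GarWitt}; we recover
this in Corollary \ref{cor_comm}.

\section{$\lambda$-operations on hermitian forms}\label{sec_alt}

\subsection{The action of the symmetric group}

The Goldman element of an Azumaya algebra $B$ is the unique
$g_B=\sum_i a_i\otimes b_i\in B\otimes B$ such that $\sum_i a_ixb_i=\Trd_B(x)$
for all $x\in B$ \cite[(3.5)]{BOI}. It is therefore preserved by isomorphisms
and by scalar extension. If $B=\End_K(W)$, it is
$\sum_{i,j}e_{ij}\otimes e_{ji}$, which exchanges the factors of $W\otimes W$.
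Placing $g_B$ in positions $i,i+1$ as the image of the transposition $(i,i+1)$
defines a group morphism $\Sd\to(B^{\otimes d})^\times$, $\pi\mapsto\pi_B$, and
\begin{equation}\label{eq_conj}
  \pi_B\,(b_1\otimes\dots\otimes b_d)\,\pi_B^{-1}
  =b_{\pi^{-1}(1)}\otimes\dots\otimes b_{\pi^{-1}(d)}.
\end{equation}
Both facts \cite[(10.1)]{BOI} may be checked for $B=\End_K(W)$, where $\pi_B$
just permutes the factors of $W^{\otimes d}$.

Let $(V,h)$ be an $\eps$-hermitian module over $(A,\sigma)$. If $V\neq 0$, we
take $B=\End_A(V)$ and let $\pi\in\Sd$ act on $V^{\otimes d}$ by $\pi_B$. If
$V=0$ the action is trivial. In either case it is $A^{\otimes d}$-linear. We set
\[ s_d=\sum_{\pi\in\Sd}\operatorname{sgn}(\pi)\,\pi,\qquad
   \Alt^d(V)=s_dV^{\otimes d},\qquad
   D^d_h(x,y)=h^{\otimes d}(x,s_dy). \]
Thus $D^d_h$ is a sesquilinear form on all of $V^{\otimes d}$, usually
degenerate. For $d=0$ we have $V^{\otimes 0}=K$, $s_0=1$ and
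$D^0_h=\langle 1\rangle$.

\begin{lem}\label{lem_morita}
  Let $f$ be an equivalence from $(A,\sigma)$ to $(A',\sigma')$. The isometry
  \[ (f^{\otimes d})_*(V^{\otimes d},h^{\otimes d})\simeq
     \big((f_*V)^{\otimes d},(f_*h)^{\otimes d}\big) \]
  of \ref{M4} is $\Sd$-equivariant. It takes $(f^{\otimes d})_*\Alt^d(V)$ to
  $\Alt^d(f_*V)$, and $(f^{\otimes d})_*D^d_h$ to $D^d_{f_*h}$.
\end{lem}

\begin{proof}
  We may assume $V\neq 0$. By \ref{M1}, $V$ and $f_*V$ have the same
  endomorphism algebra $B$. The isometry is $B^{\otimes d}$-linear by
  naturality, and $\pi$ acts on both sides as $\pi_B$. So the isometry commutes
  with $\pi$, hence with $s_d$, and the rest follows from \ref{M1} and \ref{M3}.
\end{proof}

\subsection{Reduction to Gram determinants}

\begin{prop}\label{prop_key}
  Let $(V,h)$ be an $\eps$-hermitian module over $(A,\sigma)$ of reduced
  dimension $r$, and let $d\in\N$.
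  \begin{enumerate}[label=\textup{(\alph*)}]
    \item\label{Ka} $h^{\otimes d}(\pi x,\pi y)=h^{\otimes d}(x,y)$ for all
      $\pi\in\Sd$ and $x,y\in V^{\otimes d}$.
    \item\label{Kb} $\rdim\Alt^d(V)=\binom{r}{d}$.
  \end{enumerate}
  Suppose that $(V,h)=(V_1,h_1)\perp(V_2,h_2)$, and consider the submodule
  $N=\bigoplus_{p+q=d}V_1^{\otimes p}\otimes V_2^{\otimes q}$ of
  $V^{\otimes d}$.
  \begin{enumerate}[label=\textup{(\alph*)},resume]
    \item\label{Kc} $s_dN=\Alt^d(V)$.
    \item\label{Kd} The restriction of $D^d_h$ to $N$ is equal to the orthogonal
      sum of the forms $D^p_{h_1}\otimes D^q_{h_2}$, for $p+q=d$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Each assertion is an equality: of two forms on the same module, of two
  dimensions, or of two submodules of the same module. All the objects involved
  commute with extension of the base field $k$, and such equalities can be
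  tested after that extension. So we may assume $k$ algebraically closed.

  Choose an equivalence $f$ from $(A,\sigma)$ to $(K,\iota)$, by \ref{M5}. By
  \ref{M4} and Lemma \ref{lem_morita}, applied to $V$, $V_1$ and $V_2$, the
  functor $(f^{\otimes d})_*$ takes each object in the statement to the
  corresponding object for $f_*V=f_*V_1\perp f_*V_2$. (Every identification used
  here is the same rearrangement of tensor factors, so they are compatible.) By
  \ref{M1} and \ref{M3}, this functor preserves reduced dimensions, and sends
  distinct submodules or forms to distinct ones. So we may assume
  $(A,\sigma)=(K,\iota)$.

  Now $V$ is free over $K$ and $\Sd$ permutes the factors of $V^{\otimes d}$,
  which gives \ref{Ka}. Let $e_1,\dots,e_r$ be a basis of $V$. The element
  $s_d(e_{i_1}\otimes\dots\otimes e_{i_d})$ is zero if an index is repeated, and
  changes at most by a sign when the indices are permuted. Those with
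  $i_1<\dots<i_d$ are sums over disjoint sets of basis tensors, so they form a
  basis of $\Alt^d(V)$. This proves \ref{Kb}. If our basis is a basis of $V_1$
  followed by a basis of $V_2$, the tensors with increasing indices lie in $N$,
  which proves \ref{Kc}. Finally,
  \[ D^d_h(x_1\otimes\dots\otimes x_d,\,y_1\otimes\dots\otimes y_d)
     =\det\big(h(x_i,y_j)\big). \]
  Take the first tensor in $V_1^{\otimes p}\otimes V_2^{\otimes q}$ and the
  second in $V_1^{\otimes p'}\otimes V_2^{\otimes q'}$. The matrix is then block
  diagonal, with blocks of sizes $p\times p'$ and $q\times q'$. If $p\neq p'$,
  every term of its determinant vanishes. If $p=p'$, its determinant is the
  product of the determinants of the blocks. This is \ref{Kd}.
\end{proof}

\subsection{Alternating powers}

By \ref{Ka} the adjoint of $\pi$ for $h^{\otimes d}$ is $\pi^{-1}$, so $s_d$ is
self-adjoint. It follows that $D^d_h$ is $\eps^d$-hermitian. Its radical is
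$\ker s_d$, because $h^{\otimes d}$ is regular. Hence
\begin{equation}\label{eq_alt}
  \Alt^d(h)(s_dx,s_dy)=D^d_h(x,y)=h^{\otimes d}(x,s_dy)
\end{equation}
defines a regular $\eps^d$-hermitian form on $\Alt^d(V)$ over
$(A^{\otimes d},\sigma^{\otimes d})$. This is the alternating power of
\cite[Definition 3.20]{Gar}. The construction is natural for isometries, so it
is defined on isometry classes. By (\ref{eq_alt}) and Lemma \ref{lem_morita},
every equivalence $f$ satisfies
\begin{equation}\label{eq_funct}
  (f^{\otimes d})_*\Alt^d(h)\simeq\Alt^d(f_*h).
\end{equation}

\begin{coro}\label{cor_sum}
  For $\eps$-hermitian modules $(V_1,h_1)$ and $(V_2,h_2)$ over $(A,\sigma)$,
  \[ \Alt^d(h_1\perp h_2)\simeq
     \mathop{\perp}_{p+q=d}\Alt^p(h_1)\otimes\Alt^q(h_2). \]
\end{coro}

\begin{proof}
  The module $N$ maps onto the left-hand side by $s_d$, according to \ref{Kc},
  and onto the right-hand side by $\bigoplus s_p\otimes s_q$. By \ref{Kd}, the
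  two forms pull back to the same form on $N$. As both are regular, both
  surjections have the radical of that form as their kernel. The isomorphism
  they induce is thus an isometry.
\end{proof}

\begin{rem}
  The isometry is $s_px\otimes s_qy\mapsto s_d(x\otimes y)$, so it is the map
  that \cite{Gar} constructs with shuffles. We never divide by $d!$, and there
  is no condition relating $d$ to the characteristic.
\end{rem}

For completeness we also deduce commutativity, by the argument of
\cite{GarWitt}.

\begin{coro}\label{cor_comm}
  The semiring $\SWN$ is commutative.
\end{coro}

\begin{proof}
  Let $(V,h)$ and $(V',h')$ be hermitian modules over $A^{\otimes m}$ and
  $A^{\otimes n}$. By (\ref{eq_conj}), a block permutation $\pi$ gives an element
  $w=\pi_A\in A^{\otimes(m+n)}$ with $w(a\otimes b)w^{-1}=b\otimes a$ for
  $a\in A^{\otimes m}$ and $b\in A^{\otimes n}$. Applying \ref{Ka} to
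  $(A,\langle 1\rangle)$ gives $\sigma^{\otimes(m+n)}(w)=w^{-1}$. The first
  relation makes the bijection $x\otimes x'\mapsto(x'\otimes x)w$ linear over
  $A^{\otimes(m+n)}$. It is an isometry from $h\otimes h'$ to $h'\otimes h$,
  since
  \[ w^{-1}\big(h'(x',y')\otimes h(x,y)\big)w=h(x,y)\otimes h'(x',y').\qedhere \]
\end{proof}

\subsection{The pre-$\lambda$-semiring structure}

Applying the above to $(A^{\otimes n},\sigma^{\otimes n})$ in place of
$(A,\sigma)$ gives maps
\[ \Alt^d:SW^\eps(A^{\otimes n},\sigma^{\otimes n})\longrightarrow
   SW^{\eps^d}(A^{\otimes nd},\sigma^{\otimes nd}). \]

\begin{thm}[Garrel]\label{thm_main}
  For every Azumaya algebra with involution $(A,\sigma)$ over $(K,\iota)$, the
  operations $\lambda^d=\Alt^d$ and the augmentation $\delta=\rdim$ make $\SWN$
  a rigid $\Gamma_\N$-structured semiring. This construction is a functor from
  $\Brh$ to the category of $\Gamma_\N$-structured semirings and lax morphisms.
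\end{thm}

\begin{proof}
  \emph{Operations and augmentation.} The semiring is commutative by Corollary
  \ref{cor_comm}. By definition $\Alt^0(h)=\langle 1\rangle$, $\Alt^1(h)=h$, and
  $\Alt^d(0)=0$ for $d>0$. The identity (\ref{eq_sum}) is Corollary
  \ref{cor_sum}. The reduced dimension is additive and multiplicative, so it is
  an augmentation by Proposition \ref{prop_key}\ref{Kb}.

  \emph{Rigidity.} Addition is cancellative by Witt's theorem, and only the zero
  module has reduced dimension $0$. By Proposition \ref{prop_key}\ref{Kb}, the
  dimension of a homogeneous element is therefore its reduced dimension. Let
  $(P,f)$ be a hermitian module over $A^{\otimes n}$ of dimension $1$. Then
  $\End_{A^{\otimes n}}(P)=K$, so $f$ is an equivalence from $(K,\iota)$ to
  $(A^{\otimes n},\sigma^{\otimes n})$. Its tensor product with the identity of
  $(A^{\otimes m},\sigma^{\otimes m})$ is an equivalence from $A^{\otimes m}$ to
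  $A^{\otimes(m+n)}$, which acts by $h\mapsto h\otimes f$ according to \ref{M4}.
  By \ref{M2}, multiplication by $f$ is thus a bijection from the component of
  degree $(m,\eps)$ to that of degree $(m+n,\eps\eps_f)$, for every $(m,\eps)$.
  So $f$ is graded-invertible.

  \emph{Functoriality.} Let an equivalence $f$ from $(A,\sigma)$ to
  $(A',\sigma')$ act in degree $(n,\eps)$ by $(f^{\otimes n})_*$, which is the
  identity for $n=0$. By \ref{M2} and \ref{M4}, this is a semiring isomorphism
  over the monoid morphism $(n,\eps)\mapsto(n,\eps_f^n\eps)$. It preserves
  $\rdim$ by \ref{M1}, and commutes with $\Alt^d$ by (\ref{eq_funct}) applied to
  $f^{\otimes n}$. Identities act trivially, and composition is respected
  because $(f\circ g)^{\otimes n}\simeq f^{\otimes n}\circ g^{\otimes n}$, again
  by \ref{M4}.
\end{proof}

\begin{coro}
  The Grothendieck ring $\GWN$ of $\SWN$ is a $\Gamma_\N$-structured ring with
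  positive structure $\SWN$, functorially on $\Brh$.
\end{coro}

\begin{proof}
  Write $R=\GWN$; it contains $\SWN$ by cancellation. The series
  $1+\sum_{d>0}a_dt^d$ with $a_d\in R_{dg}$ form a group, so $\lambda_t$ extends
  uniquely to each $R_g$. The maps $\rdim$ and $(f^{\otimes n})_*$ extend as
  well, and commute with $\lambda_t$ because they do so on generators. A
  bijective monoid morphism stays bijective on Grothendieck groups, so
  graded-invertible elements remain so in $R$.
\end{proof}

\end{document}
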